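\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hS}{\hat{\Sigma}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Sharp Lloyd Bound for Hyperbolic Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal upper bound, in terms of mass, for the rate at which the volume of maximal slices can grow in a 4-dimensional anti-de Sitter black hole whose conformal infinity is a closed hyperbolic surface. Under the dominant energy condition and a topological hypothesis, the rate never exceeds the late time rate of the vacuum black hole with the same mass. No symmetry or stationarity is assumed. This answers a question of R.-Q. Yang in this setting, where the usual form of Lloyd's bound is false. The result follows from a sharp Penrose-type inequality between mass, throat area, and growth rate, valid for every positive genus, whose case of equality characterizes the symmetric maximal slices of the Kottler spacetimes. The proof is based on the level sets of solutions to a new semilinear Dirichlet problem.
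\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In 2014, Stanford and Susskind \cite{SS} proposed that the volume of a maximal slice in an asymptotically anti-de Sitter spacetime measures the complexity of the dual quantum state. Since energy limits the speed of computation \cite{Lloyd}, the growth of complexity should be bounded in terms of mass, and black holes are expected to be extremal \cite{BRSSZ}. In four spacetime dimensions, with cosmological constant $\Lambda=-3$, the resulting prediction for the volume $V$ as a function of boundary time $\tau$ is \emph{Lloyd's bound}
\begin{equation}\label{lloyd}
|dV/d\tau|\leq 4\pi\cdot\text{Energy}.
\end{equation}
Carmi-Chapman-Marrochio-Myers-Sugishita \cite{CCMMS} showed that in the static vacuum black holes the growth rate increases to a finite late time limit. Yang \cite{Yang} treated classes of stationary black holes with planar or spherical infinity, as a step towards the conjecture that the vacuum black hole has the fastest growth among systems of given energy. Engelhardt-Folkestad \cite{EF} proved a version of \eqref{lloyd} for spherically symmetric Einstein-Maxwell-scalar spacetimes. When infinity is hyperbolic, however, the energy may be negative and \eqref{lloyd} fails even in vacuum. Yang observed this, and asked in \cite[Section 6]{Yang} whether another upper bound holds in the hyperbolic case. In the present paper we find the optimal one for compact infinity in four spacetime dimensions.

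The problem may be phrased entirely in terms of initial data. Let $(M,g,k)$ be a smooth, connected, oriented, complete 3-dimensional initial data set with nonempty compact boundary. We assume that it is \emph{maximal}, $\Tr_gk=0$, so that the constraint equations read
\begin{equation}\label{constraints}
2\mu=R_g+6-|k|^2,\qquad J=\Div_gk.
\end{equation}
The \emph{dominant energy condition} is $\mu\geq|J|$. Let $(\hS,\hat g)$ be a closed connected surface of constant curvature $\epsilon\in\{0,-1\}$. The data will be called \emph{asymptotically locally hyperbolic} if the complement of a compact set is diffeomorphic to $(\rho_0,\infty)\times\hS$, and there
\begin{equation}\label{asymptotics}
g=g_0+\rho^{-1}\mathbf{m}+Q,\qquad |k|=O(\rho^{-3}),\qquad k(\nu,\nu)=-2\mathbf{p}\rho^{-3}+o(\rho^{-3}).
\end{equation}
Here $g_0=(\epsilon+\rho^2)^{-1}d\rho^2+\rho^2\hat g$, the remainder satisfies $|Q|+|\nabla Q|=o(\rho^{-3})$ with respect to $g_0$, the vector $\nu$ is the unit normal to the coordinate surfaces, and $\mathbf{m}$, $\mathbf{p}$ are a smooth symmetric 2-tensor and a smooth function on $\hS$. The \emph{mass}, normalized as in \cite{LN}, and the \emph{radial momentum} are
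\begin{equation}
m=\frac{1}{|\hS|}\int_{\hS}\frac34\Tr_{\hat g}\mathbf{m}\,d\hat A,\qquad
\cP=\frac{1}{|\hS|}\int_{\hS}\mathbf{p}\,d\hat A.
\end{equation}
The energy of the end is $|\hS|m/4\pi$, and its contribution to $dV/d\tau$ is $|\hS|\cP$ up to sign; see \cite{BMS,EF} and Remark \ref{growth}. Thus \eqref{lloyd} asserts that $|\cP|\leq m$.

We will say that $(M,g,k)$ is a \emph{black hole exterior} if the following conditions hold:
\begin{enumerate}
\item[(a)] $\partial M$ has mean curvature $H\leq0$ with respect to the normal pointing into $M$;
\item[(b)] $M$ retracts onto a cross-section of the end, and every embedded 2-sphere in the interior of $M$ is the boundary of a compact region.
\end{enumerate}
The basic example is a wormhole $\mathbb{R}\times\hS$ with two asymptotically locally hyperbolic ends, one of which has been cut off along a distant coordinate surface.

\begin{theorem}\label{thm1}
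Let $(M,g,k)$ be a maximal, asymptotically locally hyperbolic black hole exterior satisfying the dominant energy condition. Then
\begin{equation}\label{main1}
\cP^2\leq\max_{s\geq0}\left(2ms^3-\epsilon s^4-s^6\right).
\end{equation}
The bound is optimal for the mass $m$ of every nondegenerate Kottler black hole.
\end{theorem}

The right-hand side is the square of the late time rate in the Kottler spacetime of mass $m$. For $\epsilon=-1$ the bound on $|\cP|$ equals $2/(3\sqrt3)$ when $m=0$, and behaves like $m+\frac12m^{1/3}$ for large $m$. For $\epsilon=0$ it reduces to \eqref{lloyd}, which is formally the positive energy inequality for the hyperboloidal data $(g,\pm k-g)$; compare \cite{AHK}.

Theorem \ref{thm1} is a consequence of a finer inequality, which takes into account the size of the throat. Let $A>0$ be the infimum of the areas of closed surfaces that separate $\partial M$ from infinity, and write $A=r^2|\hS|$. Consider the strictly convex function
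\begin{equation}
\Theta(s)=s^3+\epsilon s+\frac{\cP^2}{s^3},\qquad s>0,
\end{equation}
and let $s_*\geq0$ be the infimum of the set on which $\Theta'>0$. Given any numbers $\cP$ and $r>s_*$, the \emph{Kottler slice} with these parameters is $[r,\infty)\times\hS$ equipped with
\begin{equation}\label{kottler}
g=\frac{ds^2}{N^2}+s^2\hat g,\qquad k=\frac{\cP}{s^3}\left(s^2\hat g-\frac{2ds^2}{N^2}\right),\qquad N^2=\frac{\Theta(s)-\Theta(r)}{s}.
\end{equation}
It is one half of a symmetric maximal slice through the Kottler black hole of mass $\frac12\Theta(r)$. Its boundary is minimal, and lies behind the horizon unless $\cP=0$.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, the following statements hold.
\begin{enumerate}
\item The mass satisfies $2m\geq\min_{s\geq r}\Theta(s)$. In particular, if $r>s_*$ then
\begin{equation}\label{main2}
2m\geq r^3+\epsilon r+\frac{\cP^2}{r^3}.
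\end{equation}
\item Assume that $r>s_*$, and that every closed immersed minimal surface in $M$ lies in $\partial M$. Then equality holds in \eqref{main2} if and only if $(M,g,k)$ is isometric to a Kottler slice over a surface of constant curvature $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the last term is discarded, then \eqref{main2} becomes the Riemannian Penrose inequality for positive genus, proposed by Gibbons \cite{Gibbons} and Chru\'sciel-Simon \cite{CS}. Lee-Neves \cite{LN} established it with $m$ replaced by the supremum of the mass aspect, provided that this is nonpositive. Graphs were treated in \cite{dLG,GWWX} and symmetric data in \cite{EF}, while Alaee-Hung-Khuri \cite{AHK} obtained a toroidal version with a constant depending on the data. For spherical infinity, which is not covered by our method, a proof of the Penrose inequality has been given in \cite{OAI}. None of these inequalities contains the term $\cP^2/r^3$. Note also that (a) is a condition on the mean curvature, so that \eqref{main2} is not the Penrose inequality for apparent horizons when $k\neq0$.
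\end{remark}

The proof uses the level set technique of Stern \cite{Stern}, together with the momentum constraint as in the work of Hirsch-Kazaras-Khuri \cite{HKK} on spacetime harmonic functions. We study the integral of
\begin{equation}\label{density}
F(u,|\nabla u|)-H|\nabla u|+B(u,|\nabla u|)\,k(\nu,\nu)
\end{equation}
over the level sets of a solution to $\Delta u=G(u,|\nabla u|)$. Monotone quantities of this shape, with $B=0$, were found for harmonic functions by Agostiniani-Mazzieri-Oronzio \cite{AMO}. As in the quasi-local argument of Alaee-Khuri-Yau \cite{AKY}, we solve a Dirichlet problem on a compact region, and remove the unknown normal derivative from the boundary term by optimizing over it. The main new ingredient is an explicit choice of $F$, $B$, and $G$ for which nothing is lost on the slices \eqref{kottler}.

These functions are constructed in Section \ref{sec2}. In Section \ref{sec3} we modify them near the inner boundary and obtain an inequality for compact regions. Its limit at infinity is computed in Section \ref{sec4}, which yields Theorem \ref{thm1} and the first part of Theorem \ref{thm2}. Section \ref{sec5} treats the case of equality.

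\section{Derivation of the Monotone Quantity}\label{sec2}

Fix constants $\kappa>0$ and $b\in[0,1)$, and put $a=1-b^2$. The variables $t>0$ and $w\geq0$ will stand for $u$ and $|\nabla u|$. For $\lambda\in[0,1]$ write $\ell=1+\lambda+\lambda^2$, and define $W>0$ by
\begin{equation}\label{W}
W(t,\lambda)^2=b^2t^2\ell^2+at^2(1+2\lambda)+2\kappa t\lambda.
\end{equation}
This function is strictly increasing in $\lambda$, with $W(t,0)=t$. Divide the quadrant into the regions
\begin{equation}
\cR_0=\{w\leq t\},\qquad \cR=\{t\leq w\leq W(t,1)\},\qquad \cR_1=\{w\geq W(t,1)\}.
\end{equation}
Define $\lambda(t,w)$ by $w=W(t,\lambda)$ on $\cR$, and set $\lambda=0$ on $\cR_0$ and $\lambda=1$ on $\cR_1$. To see the meaning of \eqref{W}, note that $\cR$ is swept out by the curves $\lambda=\sigma/s$, where $s=t+\sigma$ and $\sigma>0$ is constant. Along such a curve
\begin{equation}\label{curve}
w^2=s^2+(2\kappa\sigma-3a\sigma^2)-\frac{2\sigma^2\left(\kappa+(b^2-a)\sigma\right)}{s}+\frac{b^2\sigma^6}{s^4}.
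\end{equation}
This is the function $N^2$ of a slice \eqref{kottler} with throat radius $\sigma$ and momentum $b\sigma^3$, whose cross-sections have curvature $2\kappa\sigma-3a\sigma^2$.

On $\cR\cup\cR_1$ we set
\begin{equation}\label{FBG}
\begin{gathered}
F=t(2\ell-3a\lambda^2)+\kappa\lambda(2-\lambda),\qquad G=3t(\ell-2a\lambda^2)+\kappa\lambda(4-3\lambda),\\
B=bt\ell,\qquad H_0=\frac{2w(1-\lambda)}{t},\qquad z_0=-2b\lambda^3,
\end{gathered}
\end{equation}
while on $\cR_0$ we set
\begin{equation}
F=2w,\qquad G=3w,\qquad B=bw,\qquad H_0=2,\qquad z_0=0.
\end{equation}
These functions are continuous, and smooth on each of the three closed regions. Partial derivatives in $(t,w)$ will be denoted by subscripts, and are always taken within one region. For $w>0$ let
\begin{equation}
\gamma=\frac Bw,\qquad n_0=\frac Gw-H_0,\qquad D=\partial_t+n_0\partial_w.
\end{equation}

\begin{lemma}\label{identities}
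In each region the following identities hold:
\begin{align}
G-F&=\tfrac12wH_0-\tfrac12z_0B,\label{id1}\\
F_w+z_0B_w&=H_0,\label{id2}\\
DB&=\tfrac12\gamma H_0-\tfrac32z_0,\label{id3}\\
DF&=3-\tfrac14H_0^2-\tfrac12z_0\gamma H_0+\tfrac34z_0^2.\label{id4}
\end{align}
Moreover, $D\lambda=-\lambda(1-\lambda)/t$.
\end{lemma}

\begin{proof}
On $\cR_0$ we have $n_0=1$. On $\cR_1$ we have $F=\kappa+3(1+b^2)t$, $B=3bt$, $G=F+bB$, $H_0=0$, and $z_0=-2b$. In both cases the identities are immediate. On $\cR$, the relation $(1-\lambda)\ell=1-\lambda^3$ gives
\begin{equation}
\tfrac12wH_0=b^2t\ell(1-\lambda^3)+at(\ell-3\lambda^2)+2\kappa\lambda(1-\lambda).
\end{equation}
This implies \eqref{id1}, as well as
\begin{equation}\label{n0}
wn_0=t\ell(1+2b^2\lambda^3)+\kappa\lambda^2.
\end{equation}
Now use $(t,\lambda)$ as coordinates. The vector field $\partial_t-t^{-1}\lambda(1-\lambda)\partial_\lambda$ sends $t\ell$, $t^2(1+2\lambda)$, and $t\lambda$ to $1+2\lambda^3$, $2t\ell$, and $\lambda^2$ respectively. It therefore sends $\frac12W^2$ to \eqref{n0}, and so it coincides with $D$. In particular $DB=b(1+2\lambda^3)$. Since $\frac12\gamma H_0=b(1-\lambda^3)$, we obtain \eqref{id3}. Next,
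\begin{equation}
\partial_\lambda F+z_0\partial_\lambda B=2b^2t(1+2\lambda)(1-\lambda^3)+2(at+\kappa)(1-\lambda)=\frac{1-\lambda}{t}\,\partial_\lambda W^2,
\end{equation}
which is \eqref{id2}. Finally,
\begin{equation}
\begin{split}
DF&=2b^2(1+2\lambda^3)+a(2+2\lambda-\lambda^2)-2(a+\kappa/t)\lambda(1-\lambda)^2,\\
\tfrac14H_0^2&=b^2(1-\lambda^3)^2+a(1-\lambda)^2+2(a+\kappa/t)\lambda(1-\lambda)^2.
\end{split}
\end{equation}
The sum of these expressions is $3+2b^2\lambda^3+b^2\lambda^6$, and this gives \eqref{id4}.
\end{proof}

\begin{lemma}\label{bounds}
The functions $H_0$, $n_0$, and $F_w$ are nonnegative, and
\begin{equation}\label{size}
F\leq G\leq2F,\qquad \kappa\lambda\leq F\leq6t+\kappa,\qquad \frac Fw\leq6+\min\left\{\frac wt,\sqrt{\frac{2\kappa}{t}}\right\}.
\end{equation}
Furthermore
\begin{equation}\label{gamma}
0\leq\gamma\leq\min\left\{\frac{3}{\sqrt{9+a}},\frac{3t}{w}\right\},\qquad 0\leq B_w\leq\frac{3\gamma}{1+2\gamma^2}.
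\end{equation}
\end{lemma}

\begin{proof}
All statements are clear on $\cR_0$. Elsewhere \eqref{n0} holds, and we have $2F-G=t\ell+\kappa\lambda^2$, $F\leq6t+2\kappa\lambda$, $t\leq w$, and $2\kappa t\lambda\leq w^2$. With \eqref{id1} these facts yield \eqref{size}. The bound on $\gamma$ follows from $B\leq3t$ and $w^2-B^2\geq at^2$. On $\cR_1$ we have $B_w=0$. On $\cR$, since $(1+2\lambda)^2\leq3\ell$,
\begin{equation}
at^2+\kappa t\geq\frac{w^2-B^2}{1+2\lambda}\geq\frac{(1+2\lambda)(w^2-B^2)}{3\ell}.
\end{equation}
Hence, if $b>0$,
\begin{equation}
B_w=\frac{w\,\partial_\lambda B}{B\,\partial_\lambda B+at^2+\kappa t}\leq\frac{w}{B+(w^2-B^2)/(3B)}=\frac{3\gamma}{1+2\gamma^2},
\end{equation}
where $\partial_\lambda B=(1+2\lambda)B/\ell$ was used. If $b=0$ then $B$ vanishes. Lastly, $F_w\geq0$ by \eqref{id2}.
\end{proof}

We now turn to the differential identity. Given a function $u$, write $w=|\nabla u|$, and where $w>0$ let $\nu=\nabla u/w$. Denote by $II$, $H$, and $K$ the second fundamental form, mean curvature, and Gauss curvature of the level sets, and by $X=\nabla_\nu\nu$ the tangential gradient of $\log w$. Decompose $k$ into $z=k(\nu,\nu)$, the tangential 1-form $\alpha=k(\nu,\cdot)$, and a tangential 2-tensor. The last has trace $-z$, and its trace-free part will be denoted by $\mathring{k}$.

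\begin{proposition}\label{divergence}
Let $u\in W^{3,p}_{loc}$, $p>3$, be a solution of $\Delta u=G(u,w)$ on a maximal initial data set, and put
\begin{equation}
Z=\nabla w+(F-G)\nu+B\,k(\nu,\cdot)^\sharp,\qquad \Gamma=G/w.
\end{equation}
Then $\langle Z,\nu\rangle=F-Hw+Bz$, and almost everywhere on $\{w>0\}$
\begin{equation}\label{div}
\Div Z=w(\cE+\cQ-K),
\end{equation}
where
\begin{align}
\cE&=\mu+\gamma J(\nu)+\tfrac12|\mathring{II}|^2+\tfrac12|\mathring{k}|^2+\gamma\langle\mathring{II},\mathring{k}\rangle+|X|^2+|\alpha|^2+(\gamma+B_w)\alpha(X),\notag\\
\cQ&=\tfrac34H^2-\Gamma H-3+F_t+\frac{FH}{w}+F_w(\Gamma-H)+\tfrac34z^2+z\left(B_t+B_w(\Gamma-H)-\tfrac12\gamma H\right).\label{Q}
\end{align}
This holds for arbitrary continuous, piecewise smooth functions $F$, $B$, $G$. For the functions defined above, the dominant energy condition implies that $\cE\geq0$, $\cQ\geq0$, and $\cE+\cQ\geq c\,\cD$, where $c=c(b)>0$ and
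\begin{equation}
\cD=\mu+|\mathring{II}|^2+|\mathring{k}|^2+|X|^2+|\alpha|^2+(H-H_0)^2+(z-z_0)^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta u=\nu(w)+Hw$, we have $\nu(w)=(\Gamma-H)w$, which gives the normal component of $Z$. Bochner's formula, the Gauss equation, and \eqref{constraints} produce
\begin{equation}
\begin{split}
w^{-1}\Div\left(\nabla w-(\Delta u)\nu\right)&=|II|^2+|X|^2+\mathrm{Ric}(\nu,\nu)-\Gamma H\\
&=\tfrac12|\mathring{II}|^2+\tfrac34H^2+|X|^2-\Gamma H+\mu-3+\tfrac12|k|^2-K,
\end{split}
\end{equation}
in which $\frac12|k|^2=\frac34z^2+|\alpha|^2+\frac12|\mathring{k}|^2$. Moreover
\begin{equation}
\begin{split}
w^{-1}\Div(F\nu)&=F_t+F_w(\Gamma-H)+FH/w,\\
w^{-1}\Div\left(Bk(\nu,\cdot)\right)&=z\left(B_t+B_w(\Gamma-H)\right)+B_w\alpha(X)\\
&\quad+\gamma\left(J(\nu)+\alpha(X)+\langle\mathring{II},\mathring{k}\rangle-\tfrac12zH\right).
\end{split}
\end{equation}
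Adding these equations gives \eqref{div}. On the set where $(u,w)$ lies in an interface the chain rule may be applied from either side, because Sobolev functions that agree on a set have the same gradient almost everywhere on it.

For our choice of $F$, $B$, $G$, regard $\cQ$ as a quadratic polynomial in $(H,z)$. At $(H_0,z_0)$ its $H$-derivative vanishes by \eqref{id1} and \eqref{id2}, its $z$-derivative vanishes by \eqref{id3}, and its value vanishes by \eqref{id1}, \eqref{id3}, and \eqref{id4}. Therefore
\begin{equation}\label{square}
\cQ=\tfrac34(H-H_0)^2+\tfrac34(z-z_0)^2-\left(B_w+\tfrac12\gamma\right)(H-H_0)(z-z_0).
\end{equation}
According to \eqref{gamma},
\begin{equation}
\frac32-B_w-\frac\gamma2\geq\frac{(1-\gamma)(3-4\gamma+2\gamma^2)}{2(1+2\gamma^2)}.
\end{equation}
Thus the nonnegative coefficients $\gamma$, $B_w+\frac12\gamma$, and $B_w+\gamma$ stay a definite distance below $1$, $\frac32$, and $2$. The quadratic forms in $\cE$ and $\cQ$ are then uniformly positive definite.
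\end{proof}

\section{A Quasi-Local Inequality}\label{sec3}

As $t\to0$ with $w>0$ fixed, we have $F\to\kappa$ and $B\to0$. The integral of \eqref{density} over a minimal boundary should thus be $\kappa$ times its area. However, $F$ and $G$ are discontinuous at $(0,0)$, and $u$ may vanish on an open set. To deal with this we start at the level $t=-\delta$ with $F=0$, and raise $F$ to $\kappa$ across a thin layer. Each level set within the layer then contributes to the inequality through its area.

Let $\delta>0$ be small and put $L=1/\delta$. Extend the functions of Section \ref{sec2} by
\begin{equation}
F=G=\kappa(1+Lt),\qquad B=0\qquad\text{for }-\delta\leq t\leq0.
\end{equation}
They remain continuous on $\{w>0\}$. Fix a smooth concave function $\varphi$ on $[0,\infty)$ with $\varphi(x)=x$ for $x\leq2$, which is constant for $x\geq3$. Write
\begin{equation}
x=\frac{F}{Lw},\qquad\theta=\varphi'(x)\in[0,1],\qquad\omega=\varphi(x)-x\varphi'(x).
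\end{equation}
Since $\omega=-\int_0^xy\varphi''(y)dy$, we have $\omega\geq2(1-\theta)$. Now define
\begin{equation}
F^\delta=Lw\varphi(x)=\theta F+L\omega w,\qquad G^\delta=F^\delta+\theta(G-F)+\tfrac12L\omega w,
\end{equation}
with both set to zero when $w=0$. By \eqref{size},
\begin{equation}\label{sizedelta}
0\leq G^\delta\leq2F^\delta\leq2\min\{F,3Lw\}.
\end{equation}
Let $\cQ^\delta$ be the expression \eqref{Q} formed from $F^\delta$, $B$, and $G^\delta$.

\begin{lemma}\label{layer}
If $\delta$ is sufficiently small, then $F^\delta=F$ and $G^\delta=G$ for $t\geq\delta$. The functions $F^\delta$, $B$, $G^\delta$ are Lipschitz on $[-\delta,T]\times[0,\infty)$ for each $T$. Furthermore, for all $H\in\mathbb{R}$ and $|z|\leq z_1$,
\begin{equation}\label{layerineq}
\cQ^\delta\geq\frac\kappa\delta\mathbf{1}_{\{t<0\}}-C,
\end{equation}
where $C$ depends only on $\kappa$ and $z_1$.
\end{lemma}

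\begin{proof}
For $t\geq\delta$ the last bound in \eqref{size} gives $x\leq2$, which proves the first claim. For $t>0$, Lemma \ref{bounds} and \eqref{id2} show that
\begin{equation}\label{products}
\gamma+B_w\leq C\min\{1,t/w\},\qquad H_0+n_0+F_w+F/w\leq C(1+w/t)
\end{equation}
with an absolute constant. Hence $B_t$ is bounded by \eqref{id3}, and $B$ is Lipschitz. Where $x\geq3$, both $F^\delta$ and $G^\delta$ are constant multiples of $w$. Where $x\leq3$, we claim that $F$ and $G$ have bounded derivatives. This needs proof only in $\cR$. There $\kappa\lambda\leq3Lw$, so \eqref{W} gives $w^2\leq9t^2+6Ltw$ and $w/t$ is bounded. Since $\partial_\lambda W^2\geq2\kappa t$ and $0\leq\partial_tW^2\leq2w^2/t$, the derivatives of $\lambda$ are bounded, and the claim follows from \eqref{FBG}. On $\{x\leq3\}$ we then have $|dx|=O(1/w)$ and $G=O(w)$. Therefore $F^\delta$ and $G^\delta$ are Lipschitz.

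To prove \eqref{layerineq}, introduce the operator $\cJ[F]=F_t+FF_w/w-\frac14F_w^2$. Taking $H=F_w$ and $z=0$ in the nonnegative polynomial \eqref{square} shows that $\cJ[F]\geq3$ for $t>0$. For $t<0$ we have $\cJ[F]=\kappa L$. Put $y=F_w/L$ and $p=F^\delta_w=L(\theta y+\omega)$. Since $F^\delta_t=\theta F_t$,
\begin{equation}
\cJ[F^\delta]=\theta\cJ[F]+L^2\left(\theta\omega\left(x+\tfrac12y\right)-\theta(1-\theta)\left(xy-\tfrac14y^2\right)+\tfrac34\omega^2\right).
\end{equation}
If $\theta(1-\theta)\neq0$ then $2\leq x\leq3$, and in this range
\begin{equation}
2x+y-xy+\tfrac14y^2=\left(\tfrac12y-x+1\right)^2+2x-(x-1)^2\geq0.
\end{equation}
Using $\omega\geq2(1-\theta)$ and $y\geq0$, we conclude that
\begin{equation}\label{J}
\cJ[F^\delta]\geq\theta\cJ[F]+3L^2(1-\theta)^2\geq\kappa L\mathbf{1}_{\{t<0\}}-\frac{\kappa^2}{12}.
\end{equation}

Next let $\Gamma^\delta=G^\delta/w$ and $e=\Gamma^\delta-F^\delta/w-\frac12p$. Then $e=0$ for $t<0$, while for $t>0$ equations \eqref{id1} and \eqref{id2} give $e=\frac12\theta z_0(B_w-\gamma)$. In particular $e$ is bounded. Rearranging \eqref{Q} yields
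\begin{equation}
\begin{split}
\cQ^\delta={}&\cJ[F^\delta]-3+\tfrac34(H-p)^2+\tfrac34z^2-\left(e+z(B_w+\tfrac12\gamma)\right)(H-p)\\
&+z\left(B_t+B_w(\Gamma^\delta-p)-\tfrac12\gamma p\right).
\end{split}
\end{equation}
As $0\leq p\leq F_w+F/w$ and $0\leq\Gamma^\delta\leq2F/w$, the last bracket is bounded by an absolute constant in view of \eqref{products}. The term linear in $H-p$ is absorbed by the square, and \eqref{layerineq} follows from \eqref{J}.
\end{proof}

Let $S$ be a cross-section of the end, and let $\Omega$ be the compact region between $\partial M$ and $S$. For $T>0$ define a function on $S$ by
\begin{equation}\label{HT}
\cH_T=\sup_{w\geq0}\left(F(T,w)-Hw+B(T,w)k(\nu,\nu)\right),
\end{equation}
where $\nu$ is the outer normal. It depends only on the geometry of $S$ in the data, and is finite if $H\geq0$.

\begin{proposition}\label{quasilocal}
Assume the hypotheses of Theorem \ref{thm1}. For small $\delta$ there is a solution $u\in W^{3,p}(\Omega)$, $p>3$, of
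\begin{equation}\label{dirichlet}
\Delta u=G^\delta(u,|\nabla u|)\quad\text{in }\Omega,\qquad u=-\delta\quad\text{on }\partial M,\qquad u=T\quad\text{on }S,
\end{equation}
with $-\delta\leq u\leq T$. It satisfies
\begin{equation}\label{ql}
\int_S\cH_T\,dA+2\pi\chi(\hS)T\geq\kappa A+c\int_{\{u>\delta,\,w>0\}}w\cD\,dV-C\sqrt\delta,
\end{equation}
where $c=c(b)>0$ and $C$ is independent of $\delta$.
\end{proposition}

\begin{proof}
Extend $G^\delta$ to be constant in $t$ outside $[-\delta,T]$. It is then Lipschitz, and bounded by $12T+2\kappa$. The Schauder fixed point theorem in $C^1(\Omega)$ provides a solution in $W^{2,p}$, whose gradient is bounded independently of $\delta$. The right-hand side lies in $W^{1,p}$, so $u\in W^{3,p}\subset C^2$. By \eqref{sizedelta}, $u$ solves a linear equation with bounded drift and no zeroth order term. The maximum principle gives $-\delta<u<T$ in the interior, and the Hopf lemma gives $w>0$ on $\partial\Omega$.

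Almost every value $t$ is regular, by Sard's theorem for functions of class $W^{3,p}$, $p>3$, in dimension three \cite{Figalli}. A regular level set $\Sigma_t$ separates $\partial M$ from infinity, so $|\Sigma_t|\geq A$. None of its components is a sphere, since by (b) and the maximum principle $u$ would be constant on the region that it bounds. Furthermore $\Sigma_t$ is homologous to $S$. Hence the retraction maps some component onto $\hS$ with nonzero degree, and this component has genus at least that of $\hS$. It follows that
\begin{equation}\label{GB}
\int_{\Sigma_t}K\,dA=2\pi\chi(\Sigma_t)\leq2\pi\chi(\hS).
\end{equation}
Here $K$ is given by the Gauss equation, and the Gauss-Bonnet formula extends to $C^2$ surfaces by approximation.

Form the vector field $Z$ from $F^\delta$, $B$, $G^\delta$. Since $B$ is unchanged, we still have $\cE\geq0$. For fixed $\delta$, Lemma \ref{layer} and \eqref{sizedelta} give $\cQ^\delta\geq\frac34H^2-C_\delta(1+|H|)$, while $K\leq\frac14H^2+C$. Therefore
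\begin{equation}
\Div Z\geq-C_\delta w,\qquad|Z-\nabla w|\leq C_\delta w\qquad\text{on }\{w>0\}.
\end{equation}
Let $\zeta_\eta=\min\{1,(w/\eta-1)_+\}$. Then $\zeta_\eta Z\in W^{1,p}(\Omega)$. Since $\langle\nabla w,Z\rangle\geq-C_\delta w^2$, we have $\Div(\zeta_\eta Z)\geq\zeta_\eta\Div Z-C_\delta\eta$. Integrate this inequality and let $\eta\to0$. Monotone convergence and the coarea formula, applied to the nonnegative function $\Div Z+C_\delta w$, show that
\begin{equation}
\int_S\langle Z,\nu\rangle dA-\int_{\partial M}\langle Z,\nu\rangle dA\geq\int_{-\delta}^T\int_{\Sigma_t}\left(\cE+\cQ^\delta-K\right)dA\,dt.
\end{equation}
On $\partial M$ we have $F^\delta=B=0$, so that $\langle Z,\nu\rangle=-Hw\geq0$ by (a). On $S$ we have $\langle Z,\nu\rangle\leq\cH_T$. Combining this with \eqref{GB}, \eqref{layerineq}, Proposition \ref{divergence}, and $\chi(\hS)\leq0$ produces
\begin{equation}
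\int_S\cH_T\,dA+2\pi\chi(\hS)T\geq\frac\kappa\delta\int_{-\delta}^0|\Sigma_t|\,dt+c\int_{\{u>\delta,\,w>0\}}w\cD\,dV-C\int_{\{u<\delta\}}w\,dV.
\end{equation}
The first term on the right is at least $\kappa A$. To estimate the last, multiply $\Delta u\geq0$ by $\min\{u+\delta,2\delta\}$ and integrate by parts. This gives
\begin{equation}
\int_{\{u<\delta\}}w^2dV\leq2\delta\int_Sw\,dA\leq C\delta,
\end{equation}
and \eqref{ql} follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of the Inequalities}\label{sec4}

We now send the outer boundary to infinity. Set
\begin{equation}
E=2(m-b\cP),\qquad\psi(\sigma)=a\sigma^3+\epsilon\sigma-\kappa\sigma^2.
\end{equation}

\begin{lemma}\label{limit}
There is a function $v\in C^\infty(\hS)$ such that the surfaces $S_T=\{\rho=T+v\}$ satisfy
\begin{equation}
\limsup_{T\to\infty}\left(\int_{S_T}\cH_T\,dA+2\pi\chi(\hS)T\right)\leq|\hS|\max\left\{0,\,E-\min_{\sigma\geq0}\psi(\sigma)\right\}.
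\end{equation}
\end{lemma}

\begin{proof}
For any $v$ of mean zero, \eqref{asymptotics} implies that $|S_T|=|\hS|T^2+O(1)$, and that on $S_T$
\begin{equation}
H=2+\frac{\epsilon}{T^2}-\frac{\frac32\Tr_{\hat g}\mathbf{m}+(\hat\Delta+2\epsilon)v}{T^3}+o(T^{-3}),\qquad z=k(\nu,\nu)=-\frac{2\mathbf{p}}{T^3}+o(T^{-3}).
\end{equation}
Since $\epsilon\leq0$, the operator $\hat\Delta+2\epsilon$ is invertible on functions of mean zero. We may thus choose $v$ so that $H-bz=2+\epsilon T^{-2}-(E+o(1))T^{-3}$. If $q$ denotes the expression being maximized in \eqref{HT}, then
\begin{equation}\label{q}
T^2q+\epsilon T=T^2(F-2w)-\epsilon(w-T)+(E+o(1))\frac wT+T^2(B-bw)z,
\end{equation}
where the $o(1)$ term does not depend on $w$.

On $\cR_0$ the right-hand side is at most $\max\{0,E\}+o(1)$, and $E=E-\psi(0)$. On $\cR_1$ the function $q$ is decreasing in $w$. It therefore remains to consider $\cR$, where we put $\sigma=\lambda T\in[0,T]$. From \eqref{W} and \eqref{FBG},
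\begin{equation}
w=T+\sigma+O\left(\frac{\sigma+\sigma^2}{T}\right),\qquad|w-T|+|F-2T|+|B-bw|\leq C\sigma,
\end{equation}
and
\begin{equation}
F^2-4w^2=-aT^2\lambda^3\left(4+(8-9a)\lambda\right)+\kappa T\lambda^2\left(4+O(\lambda)\right)+O(\lambda^2).
\end{equation}
Note that $4+(8-9a)\lambda\geq3$ and $2T\leq F+2w\leq CT$. Dividing by $F+2w$, we find that $T^2(F-2w)$ converges to $\kappa\sigma^2-a\sigma^3$ uniformly for bounded $\sigma$, and is everywhere at most $C\sigma^2-C^{-1}\sigma^3$. Hence \eqref{q} converges to $E-\psi(\sigma)$ uniformly for bounded $\sigma$, and is at most $C(1+\sigma^2)-C^{-1}\sigma^3$. Altogether
\begin{equation}
T^2\cH_T+\epsilon T\leq\max\{0,E-\min\psi\}+o(1).
\end{equation}
The result follows upon integration, since $2\pi\chi(\hS)=\epsilon|\hS|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}: Inequality]
Replacing $k$ by $-k$ if necessary, we may assume that $\cP\geq0$. Given $s>s_*$, choose
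\begin{equation}\label{choice}
b=\frac{\cP}{s^3},\qquad\kappa=\frac{\Theta'(s)}{2s}=\frac{3(1-b^2)s^2+\epsilon}{2s}.
\end{equation}
Then $\kappa>0$, and this forces $b<1$. The roots of $\psi'$ are $s$ and $\epsilon/(3as)\leq0$, so the minimum of $\psi$ on $[0,\infty)$ occurs at $s$. Let $\delta\to0$ and then $T\to\infty$ in Proposition \ref{quasilocal}. Lemma \ref{limit} gives $\max\{0,E-\psi(s)\}\geq\kappa r^2>0$, that is,
\begin{equation}
2m\geq2b\cP+\psi(s)+\kappa r^2=\Theta(s)-\kappa(s^2-r^2).
\end{equation}
If $r>s_*$, take $s=r$. Otherwise let $s$ decrease to $s_*>0$, so that $\kappa\to0$ and $2m\geq\Theta(s_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2} there is an $s>0$ with $2m\geq\Theta(s)$. Equivalently $\cP^2\leq f(s)$, where $f(s)=2ms^3-\epsilon s^4-s^6$. This proves \eqref{main1}.

The slices \eqref{kottler} are maximal vacuum black hole exteriors with $A=r^2|\hS|$. In the coordinate $\rho\sim s$ defined by $ds/N=d\rho/\sqrt{\epsilon+\rho^2}$, they satisfy \eqref{asymptotics} with $\mathbf{m}=\frac13\Theta(r)\hat g$ and $\mathbf{p}=\cP$. They therefore achieve equality in \eqref{main2}. Now let $m$ be the mass of a nondegenerate Kottler black hole, so that $f$ has a positive maximum at its largest critical point $r_*$. For $r$ slightly larger than $r_*$, set $\cP^2=f(r)$. Then $\Theta(r)=2m$ and $r^3\Theta'(r)=-f'(r)>0$. We obtain Kottler slices of mass $m$, for which $\cP^2\to\max f$ as $r\to r_*$.
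\end{proof}

\begin{remark}\label{growth}
We recall why $\cP$ measures volume growth. Suppose that the spacetime metric near infinity has the Fefferman-Graham form $x^{-2}(dx^2-d\tau^2+\hat g+O(x^2))$, where the expression in parentheses is static up to terms of order $x^3$. Consider maximal slices with differentiable expansions $\tau=\tau_0+\phi x^4+o(x^4)$, where $\phi$ is a function of $\tau_0$ and the point of $\hS$. By the first variation formula, the end contributes to $dV/d\tau_0$ the flux of $\partial_\tau$ through a cut $x=\mathrm{const}$. Since $\langle\partial_\tau,\nu\rangle=4\phi x^2+o(x^2)$, the flux tends to $4\int_{\hS}\phi\,d\hat A$. In the conformally compactified metric, the $xx$-component and the trace of the second fundamental form are both $12\phi x^2+o(x^2)$, up to the sign convention for $k$. Conformal covariance of the trace-free part then gives $k(\nu,\nu)=\pm8\phi x^3+o(x^3)$. The contribution of the end is therefore $\mp|\hS|\cP$.
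\end{remark}

\section{Proof of Rigidity}\label{sec5}

It has been shown that Kottler slices achieve equality in \eqref{main2}. Conversely, suppose that $r>s_*$ and $2m=\Theta(r)$. Assume as before that $\cP\geq0$, and fix $b$, $\kappa$ by taking $s=r$ in \eqref{choice}, so that $E-\psi(r)=\kappa r^2$. By Proposition \ref{quasilocal} and Lemma \ref{limit}, there are $T_j\to\infty$ and $\delta_j\to0$ for which the solutions $u_j$ of \eqref{dirichlet}, with $S=S_{T_j}$, satisfy
\begin{equation}\label{deficit}
\int_{\{u_j>\delta_j,\,w_j>0\}}w_j\cD_j\,dV\to0.
\end{equation}
In order to pass to the limit we need a uniform estimate.

\begin{lemma}\label{barriers}
The functions $u_j$ are uniformly bounded on compact sets, and $|u_j-\rho|\leq C$ in the end, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
From \eqref{asymptotics} we have
\begin{equation}\label{rho}
|\nabla\rho|=\rho+O(\rho^{-1}),\qquad\Delta\rho-3|\nabla\rho|=\frac{\epsilon}{2\rho}+O(\rho^{-2}).
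\end{equation}
It follows that $U=\rho-\rho^{-1}$ satisfies $\Delta U<3|\nabla U|$ on $\{\rho\geq\rho_1\}$, if $\rho_1$ is large. Extend $U$ continuously to $M$ by solving $\Delta U=-1$ in the remaining compact region, with a constant value on $\partial M$. If this constant is sufficiently negative, then by the Hopf lemma the outward normal derivative of $U$ jumps down across $\{\rho=\rho_1\}$. Thus $u_j-U$ has no local maximum on that surface. It is also uniformly bounded on $\partial M$ and $S_{T_j}$. If its maximum were large, then at a maximum point we would have $w_j=|\nabla U|\leq u_j$ and $u_j\geq\delta_j$. This leads to the contradiction $3|\nabla U|=\Delta u_j\leq\Delta U$. Hence $u_j\leq U+C$.

For the lower bound, we claim that there is a constant $\beta$, independent of $\delta$, such that
\begin{equation}\label{Gupper}
G^\delta(t,w)\leq3w-\frac2w\qquad\text{whenever }w-t\geq\beta.
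\end{equation}
On $\cR$ put $y=t\lambda$. Then $w-t\leq2y+\sqrt{2\kappa y}$, and
\begin{equation}
9w^2-G^2=9ay^2\left(1+2\lambda+(3-4a)\lambda^2\right)+O(1+y)\geq9ay^2-C(1+y).
\end{equation}
Thus $9w^2-G^2\geq12$ on $\cR$ when $w-t$ is large. The same holds on $\cR_1$ when $t$ is large, because there $G$ does not depend on $w$. This inequality implies $G\leq3w-2/w$. Finally, if $t$ stays bounded then so does $G^\delta$, and the claim follows.

Suppose that the maximum of $\rho-u_j$ between $\{\rho=\rho_1\}$ and $S_{T_j}$ is large. It is then attained at an interior point, where $\rho$ is large and $w_j-u_j\geq\beta$. At this point \eqref{Gupper} gives $\Delta\rho\leq\Delta u_j\leq3|\nabla\rho|-2/|\nabla\rho|$, contrary to \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}: Rigidity]
Since $0\leq\Delta u_j\leq12|u_j|+2\kappa$, Lemma \ref{barriers} and elliptic estimates provide a subsequence that converges in $C^1_{loc}(M)$. The limit $u$ is nonnegative and subharmonic, vanishes on $\partial M$, and satisfies $|u-\rho|\leq C$ in the end. On $M_+=\{u>0\}$ the convergence is in $C^2_{loc}$, and $\Delta u=G(u,w)$. By \eqref{deficit}, we have $\cD=0$ at all points of $M_+$ where $w>0$. In particular
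\begin{equation}\label{gradw}
\nabla w=n_0(u,w)\nabla u
\end{equation}
at these points.

The set $M_+$ is connected, since the maximum principle excludes bounded components. By \eqref{gradw} and \eqref{size}, $|\nabla\log w|$ is bounded on the part of any compact subset of $M_+$ where $w>0$. As $u$ is not constant, $w$ cannot vanish anywhere in $M_+$. Moreover $u$ is proper, so its gradient flow identifies $M_+$ with $(0,\infty)\times\Sigma$ for a closed connected surface $\Sigma$. This surface has the same genus as $\hS$, because both are cross-sections of the same end. From $\cD=0$ we obtain
\begin{equation}
g=\frac{dt^2}{w(t)^2}+g_t,\qquad w'=n_0(t,w),\qquad\partial_tg_t=\frac{H_0}{w}g_t.
\end{equation}
Note also that $|u-\rho|\leq C$ implies
\begin{equation}\label{volume}
\mathrm{Vol}\{u<t\}=\tfrac12|\hS|t^2+O(t).
\end{equation}

The graph of $w(t)$ is an integral curve of the locally Lipschitz vector field $D$. By Lemma \ref{identities} so are the two interfaces, and hence the graph stays in $\cR_0$, in $\cR_1$, or in the interior of $\cR$. In the first case $w\leq t$, which would place $\{u=0\}$ at infinite distance. In the second case $g_t$ is constant and $w\geq t$, which contradicts \eqref{volume}. We are left with the third case, in which $\lambda=\sigma/s$ with $s=t+\sigma$ for some constant $\sigma>0$. Then $H_0/w=2/s$, so that $g_t=s^2\tilde g$ for a fixed metric $\tilde g$ on $\Sigma$. The function $w$ is given by \eqref{curve}, and $\cD=0$ also yields
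\begin{equation}
k=\frac{b\sigma^3}{s^3}\left(s^2\tilde g-\frac{2ds^2}{w^2}\right),\qquad\mu=0.
\end{equation}
If $\tilde K$ denotes the curvature of $\tilde g$, then $R_g=2s^{-2}\left(\tilde K-(sw^2)'\right)$. Thus $\mu=0$ means that $\tilde K=2\kappa\sigma-3a\sigma^2$. On the other hand, \eqref{volume} shows that $\tilde g$ has area $|\hS|$, and so $\tilde K=\epsilon$ by the Gauss-Bonnet theorem. It follows that $\psi'(\sigma)=0$. Therefore $\sigma=r$, $b\sigma^3=\cP$, and $w=N$. This identifies $M_+$ with the interior of the Kottler slice \eqref{kottler} over $(\Sigma,\tilde g)$.

Since $M$ is complete, this identification extends along the normal geodesics to an isometric immersion of the whole slice. The boundary is sent to a closed immersed minimal surface, which by hypothesis lies in $\partial M$. The image of the slice is then open as well as closed, and so equals $M$. Finally, a local isometry of manifolds with boundary that is injective in the interior is injective. Hence $(M,g,k)$ is a Kottler slice.
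\end{proof}

\end{document}
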